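# Splicing forests: a short proof of the kernels for block and strictly chordal edge modification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dumas, Perez, Rocton and Todinca gave polynomial kernels for five edge modification problems towards block graphs and strictly chordal graphs. We prove all five bounds by one elementary argument with four reduction rules. A short additional argument improves the kernel for Strictly Chordal Editing from $O(k^4)$ to $O(k^3)$ vertices.

## 1. Introduction

A *block graph* is a graph in which every block (biconnected component) is a clique. Vertices $u,v$ are *twins* if $N[u]=N[v]$. A graph is *strictly chordal* if it arises from a block graph by adding twins [4]. Both kinds of graphs are chordal.

Let $\mathcal G$ be one of these two classes. Given a graph $G$ and an integer $k$, the *editing* problem asks for a graph $H\in\mathcal G$ on $V(G)$ with
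$$\operatorname{cost}(H):=|E(G)\,\triangle\, E(H)|\le k.$$
The *deletion* problem permits only edge deletions, and the *completion* problem only edge additions. We call $H$ a *solution*. A *kernel* is a polynomial-time reduction to an equivalent instance of the same problem whose size is bounded in terms of $k$.

The best previous bounds, and the only proofs of them that I know, are due to Dumas, Perez, Rocton and Todinca [2], extending [3].

**Theorem 1 ([2]).** There are kernels with

- $O(k^2)$ vertices for Block Graph Editing and Deletion;
- $O(k^3)$ vertices for Strictly Chordal Completion and Deletion;
- $O(k^4)$ vertices for Strictly Chordal Editing.

**What is new.** The proof in [2] treats the two classes separately, with eleven rules and over twenty lemmas. Sections 2–5 prove Theorem 1 for all five problems at once, with four rules and three lemmas. We represent a solution by a bipartite forest and perform every modification on that forest. This has three effects.

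1. Membership in $\mathcal G$ follows from acyclicity. We need no minimal separators, join-composition lemmas, or case analyses of darts, gems and diamonds.
2. One exchange argument handles pendant parts and long chains in all five problems: glue two forests, and cut one edge if a cycle appears. One observation about common neighbourhoods handles repeated parts.
3. The size bound becomes a count of leaves and paths in a forest.

Section 6, which is not needed for Theorem 1, changes one step of the proof and gives a new bound.

**Theorem 2.** Strictly Chordal Editing has a kernel with $O(k^3)$ vertices.

**Credit.** The general plan comes from Bessy, Paul and Perez [1] and from [2]: shrink twin sets and branches, preserve a cheapest cut of each chain, and count around the edited vertices. Lemma 2 is from [1] and is reproved here. Our forests are essentially the classical block–cut-vertex forests, with twins grouped together. Section 6 extends to strictly chordal graphs an idea used for 3-leaf powers in [1], that cutting a cycle is no more expensive than filling it. The proofs use no result from these papers.

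## 2. Models

Fix one of the five problems. We assume $k\ge1$, since $k=0$ is just recognition. A vertex is *touched* by a solution $H$ if its neighbourhoods in $G$ and $H$ differ. At most $2k$ vertices are touched.

The *atoms* of a graph are its maximal sets of twins in the strictly chordal case, and its single vertices in the block case.

A *diagram* is a bipartite graph whose nodes are *bags* on one side and *hubs* on the other. Its edges are called *links*. The bags are disjoint nonempty sets of vertices, and are singletons in the block case. For a hub $h$, let $K(h)$ be the union of the bags linked to $h$. The diagram *represents* the graph in which two vertices are adjacent exactly when they lie in a common bag or a common set $K(h)$.

A *model* is a diagram that is a forest. Deleting vertices from its bags, and discarding empty bags, *restricts* it to a model of an induced subgraph.

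A *port* of a model is a set $K(h)$, a bag, or the empty set. By adding a hub of degree at most one, we can put any port in the form $K(h)$.

**Lemma 1.**

(a) A graph is in $\mathcal G$ if and only if it has a model. It then has a model whose bags are its atoms.

(b) If $u,v$ lie in different bags of a model, then $N[u]\cap N[v]$ is a port. If they are nonadjacent and have a common neighbour, this port is a bag that separates them.

*Proof.* (a) The incidence graph of the vertices and blocks of a block graph is a model with singleton bags. Conversely, given a model with singleton bags, two nonadjacent vertices of one component are separated by any bag between them. So every block is a clique. Enlarging bags is the same as adding twins, which proves the equivalence. For the last statement, restrict a model to one vertex of each atom, and then enlarge the bags to the atoms.

(b) If the two bags are at distance 2, the intersection is $K(h)$ for the hub $h$ between them. At distance 4 it is the bag between them. Otherwise it is empty. ∎

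In particular $\mathcal G$ is hereditary, so deleting vertices from a yes-instance leaves a yes-instance. For rules that only delete vertices, we therefore prove only the converse.

**Lemma 2.** Every yes-instance has a solution $H$ such that each atom of $G$ lies within an atom of $H$.

*Proof.* Only the strictly chordal case needs proof. Take a solution and an atom $P$ of $G$. Choose $v\in P$ with the fewest edits to $V(G)\setminus P$. Remove the other vertices of $P$ and reinsert them as twins of $v$. The graph stays in $\mathcal G$, all edits are permitted, and the cost does not increase. Any other atom of $G$ that was a set of twins remains one. Treat the atoms in turn. ∎

## 3. Removing repeated parts

A rule is *safe* if it preserves the answer. None of our rules changes $k$.

**Rule 1.** If an atom has more than $2k+1$ vertices, delete one of them.

*Safety.* The rule applies only in the strictly chordal case. A solution of the smaller instance leaves some vertex of the atom untouched. Reinsert the deleted vertex as its twin. This needs no new edit. ∎

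**Rule 2.** Let $Z$ be a nonempty vertex set such that $G[Z]$ has a model with a port $A$, and the edges leaving $Z$ are exactly the pairs in $A\times B$ for some set $B$. Suppose that $G-Z$ contains $2k+1$ disjoint pairs $\{u,v\}$, each with $u,v$ in different atoms of $G-Z$ and with
$$N_{G-Z}[u]\cap N_{G-Z}[v]=B.$$
Then delete $Z$.

*Safety.* Take a model of a solution for $G-Z$. One of the pairs is untouched, and its vertices lie in different bags. By Lemma 1(b), $B$ is a port. Identify a hub for $B$ with a hub for $A$ in the model of $G[Z]$. The result is a model, and the edges gained are exactly $A\times B$. This needs no new edit. ∎

## 4. Splicing

Put $\ell=k+4$ for Strictly Chordal Editing and $\ell=4$ for the other four problems.

A *branch* of $G$ is a model $L$ of an induced subgraph of $G$, with at most two bags designated as *ends*, such that:

- each end lies within an atom of $G$;
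- the remaining vertices of $L$, called *inner*, have no neighbours in $G$ outside $L$.

Thus every bag of $L$ lies within an atom of $G$. Write $C$ for the set of inner vertices.

A branch is *long* if it has two ends that are joined in $L$ by a path
$$S_0,h_1,S_1,\dots,h_m,S_m\qquad\text{with } m\ge\ell,$$
called its *spine*. For completion, we also require the ends to lie in different components of $G-C$.

A *splice* of $L$ is a diagram built as follows.

1. Take any model $M_0$ on the vertex set $V(G)\setminus C$ in which each end $P$ lies within a bag $P^*$. Add a separate copy of $L$.
2. For each end $P$, either *glue* it, by merging the node $P$ of $L$ into the node $P^*$, or *drop* it, by deleting the node $P$ of $L$.
3. If $L$ is long, optionally cut (delete) one link of the spine.

**Lemma 3.** Let $L$ be a branch that is long or has at most one end. If $(G,k)$ is a yes-instance, then some solution has a splice of $L$ as a model.

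*Proof.* **Step 1: glue or drop.** Take $H$ from Lemma 2, with a model whose bags are its atoms. Let $M_0$ be the restriction of this model to $V(G)\setminus C$. For completion, use instead the disjoint union of its restrictions to the components of $G-C$; this discards only added edges.

Let $a$ be an inner vertex adjacent in $G$ to an end $P$. Its neighbours in $G$ outside $C$ are exactly $P$. Gluing $P$ costs $|P^*\setminus P|$ additions at $a$, and dropping $P$ costs $|P|$ deletions at $a$. In $H$, the vertex $a$ sees all or none of $P^*$, so $H$ also makes one of these two sets of edits.

For each end, choose the cheaper of the options that the problem permits. Call the resulting diagram $M$, and the graph it represents $J$. There are no other edits at inner vertices in $J$. Hence its edits are permitted and $\operatorname{cost}(J)\le\operatorname{cost}(H)$.

If $M$ is a forest, we are done. This covers branches with at most one end, and it covers completion. Otherwise both ends were glued, and $M$ has a unique cycle. This cycle contains the spine and has at least $\ell$ bags, each lying within an atom of $H$. Cutting any link of the cycle gives a splice that is a model (a link off the spine is removed from $M_0$). Deletions are permitted, so it remains to find a cut that is cheap enough.

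**Step 2: the price of a cut.** Call the edges of $H$ that are not in $J$ *surplus*, and let $\sigma$ be their number. The graph $J$ agrees with $H$ outside $C$ and contains every edge of $G$ that meets $C$. So all surplus edges are additions, and
$$\operatorname{cost}(H\cap J)=\operatorname{cost}(H)-\sigma .$$

Let $h$ be a hub on the cycle, between the bags $X$ and $X'$. Let $e_h$ be the number of edges of $H$ between them, which is $0$ or $|X||X'|$. Let $R_h$ consist of the vertices of $K(h)\setminus(X\cup X')$ that are adjacent in $H$ to both bags. Put
$$d_h=e_h+|R_h|\min(|X|,|X'|).$$

*Claim. Cutting one of the links $Xh$, $X'h$ gives a graph of cost at most $\operatorname{cost}(H\cap J)+d_h$.*

For a spine bag $Y$ of $M$, let $c(Y)$ be the increase in cost when an inner neighbour of $Y$ loses its edges to $Y$. For an inner bag this is $|Y|$. For $Y=P^*$ it is $|P|-|P^*\setminus P|$. Since we chose to glue, $0\le c(Y)\le|Y|$. We pass from $J$ to $H\cap J$ by deleting edges inside $C$ and by detaching inner vertices from whole bags $P^*$. None of these steps lowers the cost.

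If $h$ is on the spine, assume $c(X)\le c(X')$ and cut $Xh$. This detaches $X$ from the rest of $K(h)$. We account for the increase over $\operatorname{cost}(J)$ in three parts.

- The edges between $X$ and $X'$ are either missing from $H\cap J$ too, or cost at most $e_h$.
- Each vertex of $R_h$ costs $c(X)\le\min(|X|,|X'|)$.
- Each remaining vertex costs $c(X)$, and $H\cap J$ already pays at least $c(X)$ for detaching it from $X$ or $X'$.

If $h$ is off the spine, then $H$ and $J$ agree on $K(h)$. Cutting the link to the smaller bag deletes exactly $d_h$ edges from $J$. This proves the claim.

It now suffices to find a hub on the cycle with $d_h\le\sigma$.

**Step 3: a cheap cut exists.** Suppose that $d_h>\sigma$ for every hub on the cycle. Then $R_h\ne\emptyset$ whenever $e_h=0$. Pick one vertex from each bag of the cycle, and one from $R_h$ whenever $e_h=0$. These form a cycle $\Gamma$ of $H$ with at least $\ell$ vertices. Since $M$ has only one cycle, the following holds.

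> (†) Two vertices taken from the sets $K(h)$, with $h$ on the cycle, are adjacent in $J$ only if one of these sets contains both.

Hence every chord of $\Gamma$ in $H$ is surplus.

*Strictly chordal case.* In a chordal graph, a cycle with $n$ vertices has at least $n-3$ chords: split it along a chord and use induction. So $H$ makes at least $\ell-3$ additions. This is $k+1$ for editing and $1$ for deletion, and both are impossible.

*Block case.* The cycle $\Gamma$ lies in one block of $H$, which is a clique. This block also contains $R_{h_1}$, since each vertex of $R_{h_1}$ has two neighbours on $\Gamma$. So the vertex of $S_3$ has a surplus edge to every vertex of $S_1\cup R_{h_1}$. Thus $\sigma\ge1+|R_{h_1}|\ge d_{h_1}$, a contradiction. ∎

The remaining two rules discard the parts of a branch that do not affect the cost of a best splice.

**Rule 3.** Let $L$ be a branch with at most one end. In the block case, delete all inner vertices. In the strictly chordal case, delete all inner vertices that are not adjacent to an end.

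*Safety.* In the block case, glue $L$ to a model of a solution of the smaller instance. Bags are singletons, so this needs no new edit.

In the strictly chordal case, $L$ restricts to a branch $L'$ of the smaller graph. By Lemma 3, the smaller instance, if solvable, has a solution that is a splice of $L'$. Splice $L$ in the same way. The result is a model with exactly the same edits. ∎

The *middle* of a long branch is the component of $L-S_1-S_{m-1}$ containing $h_2$. The *middle links* are the spine links between $S_1$ and $S_{m-1}$. The *weight* of a middle link $Xh$ is $|X|\cdot|K(h)\setminus X|$, the number of edges lost by cutting it. Let $\mu$ be the minimum of $k+1$ and all these weights.

**Rule 4.** Suppose that the middle of a long branch holds at least $\ell(k+1)$ vertices. Replace it by a path from $S_1$ to $S_{m-1}$ with $\ell$ new hubs and $\ell-1$ new singleton bags. Link each new hub to $\mu-1$ further new singleton bags. Change $G$ accordingly.

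*Safety.* The new middle holds $\ell\mu-1<\ell(k+1)$ vertices, so the graph shrinks. The neighbourhoods of the ends and the graph $G-C$ are unchanged, so the new branch is long. Every new hub has $|K(h)|\ge\mu+1$. Hence every new middle link has weight at least $\mu$, with equality at the second new hub. Both branches therefore have the same value of $\mu$.

Suppose that either instance is solvable, and take a solution from Lemma 3. Splice the other branch with the same $M_0$ and the same choices at the ends.

- If the solution cuts no middle link, copy its cut, if it has one. This gives a model with the same edits.
- If it cuts a middle link of weight $w$, then $\mu\le w\le k$. So the other branch has a middle link of weight exactly $\mu$. Cutting that link gives a model of no greater cost. ∎

## 5. Proof of Theorem 1

### The algorithm

Apply the rules as long as one of them decreases the number of vertices. In Rules 2–4, use only models whose bags are atoms of $G$, and only the following candidates.

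- In Rule 2, $Z$ is a component of $G-\big((N[u]\cap N[v])\setminus P\big)$, where $u,v$ are vertices and $P$ is an atom or is empty.
- In Rules 3 and 4, the ends are at most two atoms, and $C$ is a component of $G$ minus the ends.

There are polynomially many candidates. For each, the model is unique if it exists, apart from irrelevant hubs of degree at most one. To find it, contract the atoms, check that the result is a block graph, and take its blocks as hubs. The pairs in Rule 2 are found by maximum matching. So the algorithm runs in polynomial time.

We now bound the size of a reduced yes-instance. If the reduced graph exceeds this bound, the algorithm outputs the no-instance $(C_4,0)$.

### The size bound

Take $H$ from Lemma 2, and a model $T$ of $H$ whose bags are its atoms and whose hubs have degree at least two. *Mark* the at most $2k$ bags that contain touched vertices.

Vertices in unmarked bags have the same neighbourhoods in $G$ and $H$. By the choice of $H$, each unmarked bag is therefore an atom of $G$. By Rule 1, every bag has at most $2k+1$ untouched vertices, and so at most $4k+1$ vertices in all.

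By Rule 3 with no end, every component of $T$ contains a marked bag. Let $T_0$ consist of the marked bags and all paths between them. The rest of $T$ hangs from $T_0$. The *parent* of a node outside $T_0$ is its neighbour towards $T_0$.

For a node $t$, let $V_t$ be the union of the bags among $t$ and its descendants. Let $F(t)$ be the union of its children if $t$ is a hub, and of its grandchildren if $t$ is a bag.

**(A) Every node $t$ has $|F(t)|\le20k+4$.**

For a child $s$ of $t$, put $A_s=F(t)\cap V_s$. The subtree at $s$ is a model of $G[V_s]$ with port $A_s$. The edges leaving $V_s$ are $A_s\times B$, where $B=K(t)\setminus A_s$ if $t$ is a hub and $B=t$ if $t$ is a bag.

Fix $s$. Consider pairs $u\in A_{s'}$, $v\in A_{s''}$, where $s,s',s''$ are distinct children. Such vertices lie in different atoms of $G$ and have the same neighbours in $V_s$. So they lie in different atoms of $G-V_s$, and in that graph $N[u]\cap N[v]=B$.

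By Rule 2, a maximal family of disjoint such pairs has at most $2k$ members. By maximality, it covers all of $F(t)$ except $A_s$ and vertices of at most one other set $A_{s'}$. Hence
$$|F(t)|\le4k+2\max_s|A_s|.$$
For hubs this is at most $4k+2(2k+1)=8k+2$. For bags it is then at most $4k+2(8k+2)=20k+4$.

**(B) Every node $t$ has $|V_t|\le b$, where $b=O(k)$ in the block case and $b=O(k^2)$ in the strictly chordal case.**

Let $P$ be a bag contained in $F(t)$. Each subtree below $P$, together with $P$, is a branch with end $P$. By Rule 3, $V_P=P$ in the block case and $V_P=P\cup F(P)$ in the strictly chordal case. Now apply (A) to $t$ and to each $P$. We take $b\ge k+1$.

**(C) The graph $G$ has $O(k\ell b)$ vertices.**

All leaves and isolated nodes of $T_0$ are marked. So at most $4k$ nodes of $T_0$ are marked or have degree at least three in $T_0$. Their sets $V_t$ hold at most $4kb$ vertices. Removing these nodes from $T_0$ leaves at most $4k$ paths. It suffices to show that the sets $V_t$ along each path hold $O(\ell b)$ vertices.

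This follows from (B) if the path has at most $\ell$ bags. Otherwise, take its first and last bags as ends, together with the component of $T$ between them. All these bags are unmarked, so this is a long branch of $G$. The extra condition for completion holds because the ends lie in different components of $H-C$, and $G\subseteq H$.

By Rule 4, the middle holds fewer than $\ell(k+1)$ vertices. It contains $V_t$ for all but at most eight nodes $t$ of the path. So the path accounts for at most $\ell(k+1)+8b=O(\ell b)$ vertices, which proves (C).

Substituting the values of $\ell$ and $b$ proves Theorem 1:

| Problem | $\ell$ | $b$ | Vertices |
|---|---|---|---|
| Block Graph Editing, Deletion | $4$ | $O(k)$ | $O(k^2)$ |
| Strictly Chordal Completion, Deletion | $4$ | $O(k^2)$ | $O(k^3)$ |
| Strictly Chordal Editing | $k+4$ | $O(k^2)$ | $O(k^4)$ |

∎

## 6. Proof of Theorem 2

The value $\ell=k+4$ was needed only in Step 3 of Lemma 3. We prove that step for Strictly Chordal Editing with $\ell=5$. The bound (C) then becomes $O(k^3)$.

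Suppose again that $d_h>\sigma$ for every hub on the cycle of $M$. List the bags of the cycle in cyclic order, inserting the nonempty set $R_h$ at each hub with $e_h=0$. Call the listed sets *beads*. There are at least five, and consecutive beads are completely adjacent in $H$. Each bead is a set of twins of $H$; for the inserted sets this follows from Lemma 1(b).

Let $X$ be a smallest bead and $X'$ the next bead on one side. Let $h$ be the hub on the cycle with $X\cup X'\subseteq K(h)$, and put $U=(X'\cup R_h)\setminus X$. Then
$$d_h\le|X|\,|U|.$$
Indeed, if $e_h=0$, then $R_h$ is $X$ or $X'$, and $d_h\le|X||X'|$. Otherwise $d_h=|X||X'|+|X||R_h|$.

Suppose that a vertex of $U$ has a surplus edge to some bead. That bead consists of twins of $H$, and it is contained in or disjoint from each set $K(h')$ on the cycle. By (†), the vertex has surplus edges to the whole bead, hence at least $|X|$ of them. No surplus edge lies inside $U$, which is a clique of $J$. Since $\sigma<d_h\le|X||U|$, some $u\in U$ therefore has no surplus edge to any bead. Choose $w$ in the same way on the other side of $X$.

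Form a cycle $\Gamma$ of $H$ by picking one vertex from each bead, with $x\in X$. Use $u$ as the representative of its bead if it lies in one, and otherwise insert it next to $x$. Do the same for $w$. Then $\Gamma$ has at least five vertices, and $u,x,w$ are consecutive on it.

By (†), a chord of $\Gamma$ that is not surplus must join the two neighbours of $u$ on $\Gamma$, or the two neighbours of $w$. So the only possible chord at $u$ or $w$ is $uw$.

- Suppose $uw\notin E(H)$. By Lemma 1(b), $N_H[u]\cap N_H[w]$ separates $u$ from $w$. But this set meets $\Gamma$ only in $x$, and $\Gamma-x$ joins $u$ to $w$.
- Suppose $uw\in E(H)$. Bypassing $x$ gives a cycle of length at least four in which $u$ and $w$ are consecutive and lie on no chord. Join their other neighbours by a shortest path through the remaining vertices of this cycle. This gives an induced cycle of length at least four, although $H$ is chordal.

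Both cases are contradictions, so some hub has $d_h\le\sigma$. ∎

## References

1. S. Bessy, C. Paul and A. Perez. Polynomial kernels for 3-leaf power graph modification problems. *Discrete Applied Mathematics* 158 (2010), 1732–1744. arXiv:0809.2858.
2. M. Dumas, A. Perez, M. Rocton and I. Todinca. Polynomial kernels for edge modification problems towards block and strictly chordal graphs. *Discrete Mathematics & Theoretical Computer Science* 27:2 (2025), article 5. arXiv:2201.13140.
3. M. Dumas, A. Perez and I. Todinca. Polynomial kernels for strictly chordal edge modification problems. *IPEC 2021*, LIPIcs 214, 17:1–17:16.
4. M. C. Golumbic and U. N. Peled. Block duplicate graphs and a hierarchy of chordal graphs. *Discrete Applied Mathematics* 124 (2002), 67–71.
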